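\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[An Artin--Schreier cubic threefold]{Irrationality of the generic cubic threefold\\ via an Artin--Schreier cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof, using no computer, is given of a theorem of Markushevich and Roulleau: some cubic threefold over $\ZZ$ has an intermediate Jacobian which is absolutely simple and is not a Jacobian, both modulo $3$ and over $\CC$. The example is $w^3-wt^2=x^2y+y^2z+z^2t+t^2x$. Its Weil polynomial over $\FF_3$ is obtained by completing squares, and its automorphism $w\mapsto w+t$ excludes all curves over $\bar\FF_3$ at once, even when polarizations are ignored.
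\end{abstract}

\maketitle

\section{Introduction}

The irrationality of smooth complex cubic threefolds was established by Clemens and Griffiths in 1972. Their obstruction is the following.

\begin{thm}[{\cite[Corollary 3.26]{CG}}]\label{thm:CG}
The intermediate Jacobian of a rational smooth projective complex threefold is a product of Jacobians of curves, as a principally polarized abelian variety.
\end{thm}

To show that no smooth cubic satisfies this condition, one studies the theta divisor of its intermediate Jacobian. This was done over $\CC$ in \cite{CG}, and through Prym varieties in characteristic $\neq 2$ by Mumford and Murre \cite{Murre}; see \cite{Ciurca} for characteristic $2$. For special cubics, automorphisms give shorter arguments. Beauville \cite{Beau} treated the Klein cubic in this way, and Zarhin \cite{Zarhin} the complex cubics that are cyclic triple covers of $\PP^3$.

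Markushevich and Roulleau used reduction modulo $3$, and obtained absolute simplicity as well.

\begin{thm}[{\cite[Theorem 3]{MR}}]\label{thm:main}
There is a cubic threefold $X_{/\ZZ}$, with good reduction at $3$, for which the reduction $J(X)_{/\FF_3}$ of the intermediate Jacobian is absolutely simple and does not become isomorphic to the Jacobian of a curve over any finite extension of $\FF_3$. For every $X$ with these properties, $J(X)_{/\CC}$ is also simple and not isomorphic to the Jacobian of a curve.
\end{thm}

Their proof depends on machine computation. The cubic has $24$ monomials, its smoothness is checked by computer, and its Weil polynomial comes from the point-counting algorithm of \cite{DLR}. Absolute simplicity is deduced from a criterion of Howe and Zhu \cite{HZ}, by testing the irreducibility of the Weil polynomials over six extensions of $\FF_3$, the largest being $\FF_{3^{22}}$. A descent theorem of Serre \cite{Serre} then leaves two possible zeta functions for the curve, and each is excluded by a point count.

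We prove Theorem~\ref{thm:main} by hand, using the cubic
\begin{equation}\label{eq:X}
X_{/\ZZ}:\qquad w^3-wt^2=x^2y+y^2z+z^2t+t^2x .
\end{equation}
Modulo $3$ it is an Artin--Schreier cover of $\PP^3$, and this serves two purposes. First, its Weil polynomial is the norm of a quintic over $\ZZ[e^{2\pi i/3}]$, whose coefficients are quadratic Gauss sums over $\FF_3$ up to simple factors. Absolute simplicity is read off from the Newton polygon of the quintic and its reduction modulo~$2$. Second, a curve with Jacobian $J(X)_{/\bar\FF_3}$ would be an Artin--Schreier cover of $\PP^1$ of genus $5$ with one branch point, and there is no such cover. We need neither the Howe--Zhu criterion, nor descent and twists, nor the geometry of the theta divisor. The theorem is obtained both for isomorphisms that respect the polarizations and for arbitrary isomorphisms.

The closest earlier argument is Zarhin's \cite{Zarhin}. From it we take the use of the Torelli theorem to make the hypothetical curve a cyclic triple cover of $\PP^1$. He concludes over $\CC$ with the holomorphic Lefschetz formula. We use instead a known restriction on the genus and $p$-rank of Artin--Schreier curves (see \cite{PZ}). Expanding an $L$-function as a sum over monic polynomials is classical \cite{Weil}, and so is the use of slopes to prove simplicity (see \cite{LO}).

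Section 2 recalls standard facts and gives the criterion that excludes Jacobians. Section 3 treats the cubic \eqref{eq:X} modulo $3$. Section 4 passes to $\CC$ by the usual specialization argument, essentially as in \cite{MR}.

\section{Preliminaries}

Over a finite field, a bar over a variety denotes extension of scalars to the algebraic closure, and $\ell$ is a prime different from the characteristic. The Jacobian of a reducible curve is the product of the Jacobians of its components. Our abelian varieties will be simple, so we only need to consider smooth irreducible projective curves.

\subsection{Weil polynomials}\label{sec:weil}

We refer to \cite[\S\S19--21]{Mumford} for abelian varieties. Let $A$ be one over $\FF_q$, with Frobenius endomorphism $\pi$. The ring $\End(\bar A)$ acts faithfully on $H^1(\bar A,\QQ_\ell)$. The characteristic polynomial $\prod_j(T-\omega_j)$ of $\pi$ on this space is the \emph{Weil polynomial} of $A$. It lies in $\ZZ[T]$ and is divisible by the Weil polynomial of any abelian subvariety defined over $\FF_q$. Moreover $\omega_j\bar\omega_j=q$, and
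\begin{equation}\label{eq:NA}
\#A(\FF_{q^n})=\prod_j(1-\omega_j^n).
\end{equation}

\subsection{Intermediate Jacobians of cubics}\label{sec:cubics}

As in \cite{MR}, the intermediate Jacobian $J(X)$ of a smooth cubic threefold over a field is the Albanese variety of its surface of lines. It has dimension $5$. Over $\FF_q$, the universal line induces an isomorphism
\begin{equation}\label{eq:cyl}
H^3(\bar X,\QQ_\ell)(1)\simeq H^1(\bar{J(X)},\QQ_\ell);
\end{equation}
see \cite[Theorem 4.1 and its proof]{DLR}. By construction, it commutes with the Galois action and with the projective automorphisms of $X$. The trace formula therefore gives, in terms of the roots $\omega_j$ of the Weil polynomial of $J(X)$,
\begin{equation}\label{eq:NX}
\#X(\FF_{q^r})=1+q^r+q^{2r}+q^{3r}-q^r\sum_{j=1}^{10}\omega_j^r .
\end{equation}

If $X_{/\ZZ}$ has good reduction at an odd prime $p$, then $J(X_{/\CC})$ and $J(X_{/\bar\FF_p})$ are geometric fibers of a principally polarized abelian scheme $J(X)$ over $\ZZ_{(p)}$; see \cite[Theorem B and Section 3]{Achter}. The assertions of Theorem~\ref{thm:main} depend only on these geometric fibers.

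\subsection{Curves and Jacobians in characteristic 3}

Let $k$ be an algebraically closed field of characteristic $3$. We use two classical facts about curves over $k$.

\smallskip
\noindent\emph{The Torelli theorem} \cite{Serre}. If $C$ has genus at least $2$, then $\Aut(C)$ acts faithfully on $J(C)$, and every automorphism of $J(C)$ preserving the canonical polarization is $\pm\tau_*$ for some $\tau\in\Aut(C)$.

\smallskip
\noindent\emph{The genus of an Artin--Schreier curve} (\cite[Proposition 3.7.8]{Sti}, \cite[Section 2]{PZ}). A Galois cover $C\to\PP^1$ of degree $3$ has an equation $w^3-w=h$, where the rational function $h$ has $m\geq1$ poles, of orders $d_1,\dots,d_m$ prime to $3$. The cover is totally ramified over these poles, and $C$ has genus $\sum_i(d_i+1)-2$.

\begin{prop}\label{prop:criterion}
Let $A$ be an abelian variety of dimension $5$ over $k$ such that:
\begin{enumerate}
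\item[(a)] some $\sigma\in\End(A)$ satisfies $\sigma^2+\sigma+1=0$;
\item[(b)] $A(k)$ has no point of order $3$;
\item[(c)] $\End(A)\otimes\QQ$ is a field.
\end{enumerate}
Then $A$ is not isomorphic to a Jacobian, even as an unpolarized abelian variety.
\end{prop}

\begin{proof}
Suppose that $A=J(C)$, and let $\dagger$ be the Rosati involution of the canonical polarization. The element $\sigma^\dagger$ is a root of $T^2+T+1$, so by (c) it is $\sigma$ or $\sigma^{-1}$. As $\Tr(\sigma\sigma^\dagger)>0$ and $\Tr(\sigma^2)=-5$, it is $\sigma^{-1}$. Thus $\sigma$ preserves the polarization.

By the Torelli theorem, $\sigma=(\pm\sigma)^4$ is induced by an automorphism $\tau$ of $C$ of order $3$. The pullback of $J(C/\tau)$ to $A$ is fixed pointwise by $\sigma$, hence killed by $3$. So $C/\tau\simeq\PP^1$.

If $C\to\PP^1$ had two ramification points, their difference would be a point of order $3$ on $J(C)$, contrary to (b). Hence $m=1$, and the genus formula gives $d_1=6$. But $d_1$ is prime to $3$.
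\end{proof}

\section{An explicit cubic over $\ZZ$}

In this section $X$ is the reduction modulo $3$ of the cubic \eqref{eq:X}. The derivatives of $x^2y+y^2z+z^2t+t^2x+wt^2-w^3$ with respect to $w,z,y,t$ are
\[
t^2,\qquad y^2+2zt,\qquad x^2+2yz,\qquad z^2+2t(x+w).
\]
Their vanishing forces $t$, $y$, $x$, $z$ to vanish in turn, and then the equation gives $w=0$. So $X$ is smooth. Put $A=J(X)$.

\begin{thm}\label{thm:F3}
The abelian variety $\bar A$ is simple and is not isomorphic to the Jacobian of a curve over $\bar\FF_3$, even as an unpolarized abelian variety.
\end{thm}

We first find the Weil polynomial $Q=\prod_{j=1}^{10}(T-\omega_j)$ of $A$. Let $\zeta=e^{2\pi i/3}$ and $\theta=1+2\zeta=\sqrt{-3}$, so that
\begin{equation}\label{eq:theta}
\sum_{u\in\FF_3}\zeta^{u}=0,\qquad \sum_{u\in\FF_3}\zeta^{\pm u^2}=\pm\theta .
\end{equation}

\begin{lem}\label{lem:P}
One has $Q=P\bar P$, where
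\[
P(T)=T^5+(1-\zeta^2)T^4+\theta T^3+3T^2-9\zeta^2T+9\theta
\]
and $\bar P$ has the complex conjugate coefficients.
\end{lem}

\begin{proof}
Let $q=3^r$. On $\FF_q$, let $\chi$ be the quadratic character and put $\psi(a)=\zeta^{\Tr_{\FF_q/\FF_3}(a)}$. The Gauss sum $G=\sum_u\psi(u^2)$ satisfies $G^2=\chi(-1)q$. Since $4=1$ in $\FF_q$, completing the square gives
\[
\sum_{u\in\FF_q}\psi(au^2+bu)=\chi(a)\,G\,\psi(-b^2/a)\qquad(a\neq0).
\]

Cubing is a bijection of $\FF_q$, so $X(\FF_q)$ has $1+q+q^2$ points with $t=0$. The equation $w^3-w=a$ has $1+\psi(a)+\psi(-a)$ solutions, so there are $q^3+S+\bar S$ points with $t=1$, where
\[
S=\sum_y\Big(\sum_x\psi(-yx^2-x)\Big)\Big(\sum_z\psi(-z^2-y^2z)\Big)
=q\sum_{y\neq0}\chi(-y)\,\psi(y^4+y^{-1}).
\]
Changing $y$ into $-y$ and comparing with \eqref{eq:NX}, we get
\begin{equation}\label{eq:sr}
-\sum_j\omega_j^r=s_r+\bar s_r,\qquad s_r=\sum_{y\in\FF_q^*}\chi(y)\,\psi(y^4-y^{-1}).
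\end{equation}

Let $f$ run over the monic polynomials in $\FF_3[Y]$ with $f(0)\neq0$. If $f$ has roots $y_1,\dots,y_n$, let $\eps=\pm1$ be their product, and put
\[
\lambda(f)=\eps\,\zeta^{E},\qquad E=\sum_i(y_i^4-y_i^{-1})\in\FF_3 .
\]
The function $\lambda$ is completely multiplicative. If $y\in\FF_q^*$ has minimal polynomial $f$, its term in $s_r$ is $\lambda(f)^{r/\deg f}$. Hence
\[
L(T):=\sum_f\lambda(f)T^{\deg f}=\prod_{f\text{ irreducible}}\frac1{1-\lambda(f)T^{\deg f}}=\exp\sum_{r\geq1}s_r\frac{T^r}{r},
\]
and \eqref{eq:sr} says that $L\bar L=\prod_j(1-\omega_jT)$.

It remains to find the coefficients of $L=1+c_1T+c_2T^2+\cdots$. We parametrize the $f$ of degree $n$ by the elementary symmetric functions $e_1,\dots,e_{n-1}\in\FF_3$ and $e_n=\eps$ of their roots, and we set $e_0=1$ and $e_i=0$ for $i>n$. Newton's identity
$\sum y_i^4=e_1^4-4e_1^2e_2+2e_2^2+4e_1e_3-4e_4$
and the relation $e_1^4=e_1^2$ in $\FF_3$ give
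\[
E=e_1^2(1-e_2)-e_2^2+e_1e_3-e_4-\eps e_{n-1}.
\]
For $n\leq3$, the sums $c_n=\sum\eps\zeta^E$ follow from \eqref{eq:theta} and this table:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
n & E\text{ for }\eps=1 & E\text{ for }\eps=-1 & c_n\\ \hline
1 & 0 & 2 & 1-\zeta^2\\
2 & -1-e_1 & -(e_1+1)^2 & \theta\\
3 & (e_1-1)^2-(e_2-e_1^2-1)^2 & 1-e_1-(e_2-e_1^2+1)^2 & 3
\end{array}
\]
For $n=4$, summing over $e_3$ leaves only the terms with $e_1=\eps$. For these $E=2-\eps-(e_2-1)^2$, so $c_4=-3\theta(\zeta-1)=-9\zeta^2$. For $n=5$, summing over $e_4$ and $e_3$ leaves only the terms with $\eps=-1$ and $e_1=0$. For these $E=-e_2^2$, so $c_5=9\theta$. For $n\geq6$, the sum over $e_{n-1}$ vanishes. Thus $T^5L(1/T)=P(T)$.
\end{proof}

Fix a valuation $v$ on $\bar\QQ$ extending the $3$-adic one, with $v(3)=1$. The coefficients of $P$, and those of $\bar P$, have valuations $0,\frac12,\frac12,1,2,\frac52$. The Newton polygon has vertices $(0,0)$, $(2,\frac12)$, $(3,1)$, $(5,\frac52)$. So the roots of each of $P$ and $\bar P$ have valuations
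\begin{equation}\label{eq:slopes}
\tfrac14,\ \tfrac14,\ \tfrac12,\ \tfrac34,\ \tfrac34 .
\end{equation}

\begin{lem}\label{lem:irr}
For every $n\geq1$, the Weil polynomial $Q_n=\prod_j(T-\omega_j^n)$ of $A_{/\FF_{3^n}}$ is irreducible over $\QQ$.
\end{lem}

\begin{proof}
Take first $n=1$. A root of $Q$ of valuation $\frac14$ has at least four conjugates over $\QQ_3$, all of valuation $\frac14$. Their complex conjugates have valuation $\frac34$, since $\bar\omega_j=3/\omega_j$. So one irreducible factor of $Q$ accounts for all eight roots of valuation $\neq\frac12$.

Suppose that there is a second factor. Its roots all have valuation $\frac12$ and are permuted by complex conjugation, so one of them, say $\alpha$, is a root of $P$. The conjugates of $\alpha$ over $\QQ(\zeta)$ are roots of $P$ of valuation $\frac12$, and there is only one such root. Therefore $\alpha\in\ZZ[\zeta]$. But over $\ZZ[\zeta]/(2)=\FF_4$, the polynomial $P$ becomes
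\[
T^5+\zeta T^4+T^3+T^2+\zeta^2T+1=(T^3+1)(T^2+\zeta T+1)+T .
\]
This takes the value $1$ at $0$ and the value $u$ at each $u\in\FF_4^*$, so it has no root. Hence $Q$ is irreducible.

It follows that $Q_n=M^e$, where $M$ is the minimal polynomial of $\omega_1^n$. Counted with multiplicity, exactly two roots of $Q_n$ have valuation $\frac n2$, so $e\leq2$. If $e=2$, then $M$ has degree $5$ and thus has a real root. This root is $\pm3^{n/2}$, which has degree at most $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F3}]
An abelian subvariety of $\bar A$ is defined over some $\FF_{3^n}$ and gives a factor of $Q_n$. So $\bar A$ is simple by Lemma~\ref{lem:irr}. We now check the hypotheses of Proposition~\ref{prop:criterion}.

(a) The substitution $w\mapsto w+t$ is an automorphism $\sigma$ of $X$ of order $3$. Forgetting $w$ defines a finite morphism $X\to\PP^3$ whose geometric fibers are the orbits of $\sigma$. Thus $H^3(\bar X,\QQ_\ell)^\sigma=H^3(\bar{\PP^3},\QQ_\ell)=0$, and $\sigma^2+\sigma+1$ kills $H^3(\bar X,\QQ_\ell)$. By \eqref{eq:cyl}, it is zero in $\End(\bar A)$.

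(b) By \eqref{eq:NA} and \eqref{eq:slopes}, all the numbers $\#A(\FF_{3^n})$ are prime to $3$.

(c) Any two endomorphisms of $\bar A$ commute with some power $\pi^n$ of Frobenius. The eigenvalues of $\pi^n$ are distinct by Lemma~\ref{lem:irr}, so the two endomorphisms commute with each other. The division algebra $\End(\bar A)\otimes\QQ$ is therefore a field.
\end{proof}

\begin{rem}
The computation in Lemma~\ref{lem:P} can be checked in two ways. The coefficients satisfy the functional equation $c_{5-i}=c_5\bar c_i/3^i$, which was not used to find them. Also, \eqref{eq:NX} predicts $\#X(\FF_3)=40+3(c_1+\bar c_1)=49$. Directly, $x^2y+y^2z+z^2+x$ has $3$, $4$, $5$ zeros in $\FF_3^3$ with $y=0$, $1$, $-1$ respectively, which gives $13+3\cdot12=49$ points.
\end{rem}

\section{From characteristic $3$ to $\CC$}

Jacobians specialize to products of Jacobians, as was shown by Hoyt \cite{Hoyt}. For completeness we prove the form needed here, by stable reduction as in \cite[Section 4]{MR}.

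\begin{prop}\label{prop:lift}
Let $\mathcal A$ be a principally polarized abelian scheme over $\ZZ_{(p)}$, of relative dimension at least $2$, such that $\mathcal A_{/\bar\FF_p}$ is simple. Then $\mathcal A_{/\CC}$ is simple. If $\mathcal A_{/\CC}$ is isomorphic to a Jacobian, with or without its polarization, then so is $\mathcal A_{/\bar\FF_p}$, in the same sense.
\end{prop}

\begin{proof}
Choose a field isomorphism $\CC\simeq\bar\QQ_p$. Any given endomorphism, curve or isomorphism over $\CC$ is then defined over a finite extension $K$ of $\QQ_p$. Let $R$ be the ring of integers of $K$. The abelian scheme $\mathcal A_{/R}$ is the N\'eron model of $\mathcal A_{/K}$, so endomorphisms extend over $R$. Their reduction is injective, because the two fibers have the same $\ell$-adic Tate module. Thus $\End(\mathcal A_{/\CC})$ embeds in $\End(\mathcal A_{/\bar\FF_p})$ and has no zero divisors. So $\mathcal A_{/\CC}$ is simple.

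Suppose that $\mathcal A_{/K}\simeq J(C)$. After enlarging $K$, the curve $C$ has a stable model $\mathcal C$ over $R$ \cite[Corollary 2.7]{DM}. The scheme $\Pic^0_{\mathcal C/R}$ is the identity component of the N\'eron model of $J(C)$ \cite[9.7, Corollary 2]{BLR}, so the isomorphism extends to $\mathcal A_{/R}\simeq\Pic^0_{\mathcal C/R}$. Now $\Pic^0(\mathcal C_{/\bar\FF_p})$ is an extension, by a torus, of the product of the Jacobians of the normalized components \cite[9.2, Example 8]{BLR}. As it is a simple abelian variety, the torus is trivial and just one component contributes. Hence $\mathcal A_{/\bar\FF_p}$ is a Jacobian.

Finally, $\mathcal C$ is of compact type, so $\Pic^0_{\mathcal C/R}$ has a principal polarization inducing the canonical one on each fiber. If it agrees with the polarization of $\mathcal A$ over $K$, it does so over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
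By Theorem~\ref{thm:F3}, the cubic \eqref{eq:X} has the required properties modulo $3$. For any cubic with these properties, $J(X)_{/\bar\FF_3}$ is simple and is not a Jacobian, because a curve and an isomorphism over $\bar\FF_3$ are defined over a finite field. Proposition~\ref{prop:lift}, applied to the abelian scheme of Section~\ref{sec:cubics}, gives the assertion over $\CC$.
\end{proof}

Products of Jacobians form a closed subset of the moduli space of principally polarized abelian varieties \cite{Hoyt}. With Theorem~\ref{thm:CG}, we recover the following.

\begin{cor}
The complex cubic threefold \eqref{eq:X} is irrational, and so is the generic complex cubic threefold.
\end{cor}

\end{document}
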